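\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\boldf}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cH}{\mathcal{H}_\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
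\title[The viscoelastic paradox in the sharp-interface limit]{The viscoelastic paradox in the sharp-interface limit of nonlinear dynamic fracture problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the sharp-interface limit of the Ambrosio--Tortorelli model of dynamic fracture in a Kelvin--Voigt solid. We work in two and three dimensions, with linear viscoelasticity or a power law of exponent $p\in(1,2]$, and assume nothing about the crack path. For well-prepared initial data, all weak energy solutions converge strongly to the motion of the body with its initial crack, and the surface energy produced tends to zero, however large the load. Thus the phase-field model inherits the viscoelastic paradox, which answers a question of Caponi, Carbotti and Sapio. In plane linear elasticity the crack stays at rest even if the viscosity vanishes like $\epsilon^\kappa$, where $\epsilon$ is the regularisation length and $\kappa<\frac12$. For the strain-limiting law the limit is the motion of the uncracked body. The main tool is a pointwise bound on the rate of damage by a Bessel potential of the stress.
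\end{abstract}
\maketitle

\section{Introduction}

Phase-field models of dynamic fracture are meant to approximate the growth of a sharp crack. The purpose of this paper is to determine what they converge to when the material is a linear or nonlinear Kelvin--Voigt solid. We first recall the models and what is known about them, and then describe the results.

In the theory of Griffith, extended to dynamics by Mott, a growing crack turns mechanical energy into surface energy. Larsen \cite{L} made this into a mathematical problem by requiring elastodynamics off the crack, energy balance, irreversibility and maximal dissipation. To avoid an unknown moving domain, the crack is usually replaced by a function $v$ that is close to $0$ on the crack and close to $1$ elsewhere. The area of the crack is replaced by the functional of Ambrosio and Tortorelli \cite{AT},
\[
\cH(v)=\int_\Omega \frac{(1-v)^2}{4\epsilon}+\epsilon|\nabla v|^2\dd x .
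\]
For globally minimising quasi-static evolutions this was justified by Giacomini \cite{G}, who proved convergence to the model of Francfort and Marigo \cite{FM}.

The dynamic phase-field model is due to Bourdin, Larsen and Richardson \cite{BLR}. It couples
\begin{equation}\label{i:model}
\bu_{tt}=\diver\big((v^2+\eta)\bT\big)+\boldf,\qquad \be(\bu+\nu\bu_t)=F(\bT),
\end{equation}
with a unilateral minimisation problem for $v$ and an energy-dissipation balance. Here $\be$ is the symmetric gradient, $\nu>0$ is the viscosity and $\eta>0$ is a residual stiffness. Larsen, Ortner and S\"uli \cite{LOS} proved existence for linear $F$. Patel \cite{P} treated the power law $F(\bT)=|\bT|^{p-2}\bT$ and the strain-limiting law $F(\bT)=(1+|\bT|^a)^{-1/a}\bT$, with a sharp-interface theory for such materials as the eventual aim. In these works $\epsilon$ is fixed.

The sharp-interface problem has a known obstruction, the viscoelastic paradox. A Kelvin--Voigt solid with a prescribed growing traction-free crack balances its energy with no surface term, so that Griffith's balance forces the crack to stand still. This is proved in \cite{DL,T} for linear laws and in \cite{CCS} for power laws. Caponi \cite{C} pointed out that the limit crack of \eqref{i:model} would therefore be stationary, if convergence to a sharp-interface evolution could be proved. Caponi, Carbotti and Sapio \cite{CCS} asked whether the model of \cite{P} is connected to the sharp-interface model, and whether it suffers from the paradox.

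The energy estimates do not decide this. For fixed $\epsilon$ the phase field does evolve and absorb energy. As $\epsilon\to0$, the dissipation might concentrate on a new surface and appear in the limit as a cohesive force, and the argument of \cite{DL} would then not apply. We know of no published result that identifies the limit. The closest works are those of Babadjian and Millot \cite{BM}, who obtain a generalised heat equation and an energy inequality from a gradient flow of the Ambrosio--Tortorelli functional, and of Rossi and Thomas \cite{RT}, who pass from adhesive to brittle contact on a prescribed interface. For recent computations on the effects of the regularisation in dynamics, see \cite{HVCD}.

Our principal results concern $p\in(1,2]$ and $d\in\{2,3\}$, and include the model of \cite{LOS}. Theorem~\ref{t:limit} states that every family of weak energy solutions with well-prepared data converges strongly to the solution on the initial cracked domain, and produces no surface energy in the limit. Theorem~\ref{t:conf} is a local estimate that needs only bounded energy. In two dimensions it shows that new damage stays within a distance of almost $\sqrt\epsilon$ from the initial damage and the boundary. Theorem~\ref{t:vanish} shows that letting the viscosity vanish with $\epsilon$ need not help. In plane linear elasticity with $\nu=\epsilon^\kappa$ and $0<\kappa<\frac12$, the limit is an undamped elastic body whose crack never moves. For the strain-limiting law a much simpler argument gives a stronger conclusion: even the initial crack is lost in the limit (Theorem~\ref{t:sl}).

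The proof starts from the optimality conditions for $v$, differentiated in time. This device is used in \cite{LOS,P} to bound $v_t$ in $H^1(\Omega)$. We show that it also makes $|v_t|^{p'}$ a subsolution of a linear elliptic equation whose source is controlled by the energy, uniformly in $\eta$. Hence the rate of damage is bounded pointwise by a potential of range $\epsilon$. Where the material is still sound, elliptic regularity keeps this potential small, and a barrier moving ahead of the damage shows that the sound region hardly shrinks. Three-dimensional linear elasticity is critical for this argument, and there we allow an exceptional set of zero area. As in the work of De Giorgi, Carriero and Leaci \cite{DCL}, the regularity we need is decay of the elastic energy at a rate faster than $r^{d-1}$. Interior estimates of this kind for the present systems are known, see \cite{CFI}. We include a proof that also covers the clamped boundary.

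We do not treat $p>2$, the undamped model, or viscosities $\nu\le\sqrt\epsilon$. Dimensional analysis suggests that cracks begin to move only when $\nu$ is of order $\epsilon$, but we do not prove this.

Section~\ref{s:aux} collects notation and three auxiliary lemmas. Section~\ref{s:p} deals with linear and power laws, and Section~\ref{s:sl} with the strain-limiting law. The elliptic estimate is proved in the appendix.

\subsection{Notation and auxiliary results}\label{s:aux}

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $Q=(0,T)\times\Omega$. The clamped part $\Gamma_D$ of the boundary is relatively open and of class $C^1$. It may be empty. A subscript $D$ on a Sobolev space indicates zero trace on $\Gamma_D$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\mathscr H^{d-1}$ for the Hausdorff measure. Inequalities between functions hold almost everywhere.

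Except in Section~\ref{s:sl}, we have $d\in\{2,3\}$, $p\in(1,2]$ and $q=p'\ge2$. The parameters satisfy $\epsilon,\eta\in(0,1]$ and $\nu\in(0,\nu_0]$, and we put $b(v)=v^2+\eta$. Given a constant, symmetric, positive definite tensor $\mathbb C$ on symmetric matrices, let
\[
W(\bA)=\tfrac1q(\mathbb C\bA:\bA)^{q/2},\qquad \bS=DW,\qquad \bV(\bA)=|\bA|^{(q-2)/2}\bA .
\]
We use the standard inequalities
\begin{equation}\label{e:mono}
\begin{gathered}
(\bS(\bA)-\bS(\bB)):(\bA-\bB)\simeq|\bV(\bA)-\bV(\bB)|^2\simeq(|\bA|+|\bB|)^{q-2}|\bA-\bB|^2\ge|\bA-\bB|^q,\\
|\bS(\bA)-\bS(\bB)|\le C(|\bA|+|\bB|)^{q-2}|\bA-\bB| .
\end{gathered}
\end{equation}
The case $(d,p)=(3,2)$ is called \emph{critical}. Set $\beta_1=d+p-\frac{dp}2$, which equals $2$ if $d=2$ and $3-\frac p2$ if $d=3$.

\begin{lemma}\label{l:ell}
If $d=2$, let $\beta\in(1,2)$ be arbitrary. If $d=3$, let $\beta>2$ be close enough to $2$. There exist $\vartheta,\delta,L\in(0,\frac18)$ and, for every $b_0\in(0,1]$, constants $\theta(b_0),C(b_0)>0$ with the following property. Let $H$ be $\mathbb R^d$ or a rotated epigraph of an $L$-Lipschitz function, and let $B_r$ be any ball. Let $v:B_r\to[0,1]$ be measurable, with $b(v)\ge b_0$ and $|\{v<1-2\delta\}|\le\theta(b_0)|B_r|$. If $\bw\in W^{1,q}(B_r)^d$ vanishes outside $H$ and $\diver(b(v)\bS(\be(\bw)))=\bg$ in $B_r\cap H$, then
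\begin{equation}\label{e:step}
\int_{B_{\vartheta r}}|\be(\bw)|^q\dd x\le\vartheta^\beta\int_{B_r}|\be(\bw)|^q\dd x+C(b_0)\,r^{\beta_1}\|\bg\|_{L^2(B_r\cap H)}^p .
\end{equation}
\end{lemma}

We fix such a $\beta$. In the non-critical cases we take $\beta<\min\{q,\beta_1\}$, and in the critical case we have $\beta>\beta_1=q=2$. Put $\gamma=\min\{\beta,\beta_1\}\ge d-1$.

A ball $B$ is \emph{admissible} if $B\cap\partial\Omega\subset\Gamma_D$ and $B\cap\Omega=B\cap H$ for some $H$ as in Lemma~\ref{l:ell}. Every point of $\Omega\cup\Gamma_D$ is the centre of an admissible ball, and balls contained in admissible balls are admissible. Outside $\Omega$ we extend phase fields by $1$ and displacements and forces by $0$.

Let $\tau=d-\frac32$, so that $0<\tau<\min\{d-1,q\}$, and define
\[
I_\epsilon[m](x)=\epsilon^{1-d}\int k\Big(\frac{|x-\xi|}\epsilon\Big)m(\xi)\dd\xi,\qquad k(s)=s^{-\tau}e^{-s/4}.
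\]
We note the elementary bound
\begin{equation}\label{e:avg}
\fint_{B_s(x)}|x'-\xi|^{-\tau}\dd x'\le C(s+|x-\xi|)^{-\tau}.
\end{equation}

\begin{lemma}\label{l:pot}
Let $R\ge\epsilon$. Let $Y\in H^1(B_{2R})$ and $m\in L^1(B_{2R})$ be non-negative, with $Y-4\epsilon^2\Delta Y\le\epsilon m$ in $B_{2R}$. At every Lebesgue point $x\in B_R$ of $Y$,
\[
Y(x)\le CI_\epsilon[m\mathbf 1_{B_{2R}}](x)+C\epsilon^{-d}e^{-R/8\epsilon}\|Y\|_{L^1(B_{2R})}.
\]
\end{lemma}

\begin{proof}
The fundamental solution $G_\epsilon$ of $1-4\epsilon^2\Delta$ satisfies $0\le G_\epsilon(x)\le C\epsilon^{-d}k(|x|/\epsilon)$. The same upper bound holds for $\epsilon|\nabla G_\epsilon(x)|$ if $|x|\ge\epsilon/2$. If $\zeta$ is a standard cut-off function between $B_{3R/2}$ and $B_{2R}$, then
\[
(1-4\epsilon^2\Delta)(\zeta Y)\le\epsilon\zeta m+4\epsilon^2\big(Y\Delta\zeta-2\diver(Y\nabla\zeta)\big).
\]
Convolution with $G_\epsilon$ gives the estimate almost everywhere in $B_R$. Averaging over small balls and using \eqref{e:avg} gives it at the Lebesgue points.
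\end{proof}

\begin{lemma}\label{l:inertia}
Let $\lambda=4/\nu$. There are $c,C>0$, depending only on $\nu$ and $T$, such that for $\bxi\in W^{2,2}(0,T;L^2(\Omega)^d)$ and $t\in[0,T]$,
\[
\int_0^t\!\!\int_\Omega e^{-\lambda s}\bxi_{tt}\cdot(\bxi+\nu\bxi_t)\dd x\dd s\ge c\big(\|\bxi(t)\|_2^2+\|\bxi_t(t)\|_2^2\big)-C\big(\|\bxi(0)\|_2^2+\|\bxi_t(0)\|_2^2\big).
\]
\end{lemma}

\begin{proof}
The form $P=\frac\nu2|\bxi_t|^2+\bxi\cdot\bxi_t+\frac\lambda2|\bxi|^2$ is positive definite, and the integrand equals $\partial_s(e^{-\lambda s}P)+e^{-\lambda s}(|\bxi_t|^2+\frac{\lambda^2}2|\bxi|^2)$.
\end{proof}

\section{The sharp-interface limit for problems with growth}\label{s:p}

Let $\boldf\in L^2(Q)^d$, let $\bu_0,\bu_1\in W^{1,q}_D(\Omega)^d$, and let $v_0\in H^1(\Omega)$. A \emph{weak energy solution} is a couple
\[
\bu\in W^{2,2}(0,T;L^2(\Omega)^d)\cap W^{1,\infty}(0,T;W^{1,q}_D(\Omega)^d),\qquad 1-v\in W^{1,\infty}(0,T;H^1_D(\Omega)),
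\]
with $(\bu,\bu_t,v)(0)=(\bu_0,\bu_1,v_0)$, $0\le v\le1$ and $v_t\le0$, that has the following three properties. We write $\bw=\bu+\nu\bu_t$ throughout. First, for a.e.\ $t$ and all $\bphi\in W^{1,q}_D(\Omega)^d$,
\begin{equation}\label{e:mom}
\int_\Omega\bu_{tt}\cdot\bphi+b(v)\bS(\be(\bw)):\be(\bphi)\dd x=\int_\Omega\boldf\cdot\bphi\dd x .
\end{equation}
Second, with $\mathcal E(\bu,v)=\int_\Omega b(v)W(\be(\bu))\dd x$, for every $t$,
\begin{equation}\label{e:min}
\mathcal E(\bu(t),v(t))+\cH(v(t))\le\mathcal E(\bu(t),\tilde v)+\cH(\tilde v)\quad\text{if }1-\tilde v\in H^1_D(\Omega),\ \tilde v\le v(t).
\end{equation}
Third, the total energy $\mathcal F=\frac12\|\bu_t\|_2^2+\mathcal E(\bu,v)+\cH(v)$ satisfies, for every $t$,
\begin{equation}\label{e:en}
\mathcal F(t)+\int_0^t\!\!\int_\Omega b(v)\big[\bS(\be(\bw))-\bS(\be(\bu))\big]:\be(\bu_t)\dd x\dd s=\mathcal F(0)+\int_0^t\!\!\int_\Omega\boldf\cdot\bu_t\dd x\dd s .
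\end{equation}

For $\nu=1/\alpha$ and $\mathbb C=\alpha^{2/p}\,\mathrm{Id}$ this is the problem of \cite[Section~2]{P} without surface loads. By \cite[Theorem~2.1]{P}, it has a solution if $\Gamma_D\ne\emptyset$, $\boldf\in C^1([0,T];L^2(\Omega)^d)$, $1-v_0\in H^1_D(\Omega)$, $0\le v_0\le1$, and \eqref{e:min} holds at $t=0$. For $p=2$ it is the problem of \cite{LOS}. Our results apply to every weak energy solution, however it is constructed. We always assume that
\begin{equation}\label{e:M}
\|\bu_0\|_2+\|\bu_1\|_2+\cH(v_0)+\int_\Omega b(v_0)\big(|\be(\bu_0)|^q+|\be(\bu_0+\nu\bu_1)|^q\big)\dd x+\|\boldf\|_{L^2(Q)}\le M .
\end{equation}
Unless stated otherwise, constants may depend on $M,T,\Omega,\mathbb C,p,\beta,\nu_0$, but not on $\epsilon,\eta,\nu$.

The initial crack is a compact set $\Gamma\subset\overline\Omega$ of Lebesgue measure zero, possibly empty. Let $U$ be the union of the admissible balls that do not meet $\Gamma$, and let
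\[
\mathcal V=\big\{\bphi\in L^2(\Omega)^d\cap W^{1,q}_{loc}(U)^d:\ \be(\bphi)\in L^q(\Omega\setminus\Gamma)^{d\times d}\big\}.
\]
Elements of $\mathcal V$ may jump across $\Gamma$. Since they are extended by zero, they vanish on $\Gamma_D\setminus\Gamma$. We consider weak energy solutions $(\bu^\epsilon,v^\epsilon)$ with a common force $\boldf$, a common bound $M$, and $\eta=\eta_\epsilon\to0$. For $\bphi^\epsilon\in W^{1,q}_D(\Omega)^d$ and $\bphi\in\mathcal V$, we write $\bphi^\epsilon\rightsquigarrow\bphi$ if $\bphi^\epsilon\to\bphi$ in $L^2$ and $b(v_0^\epsilon)^{1/q}\be(\bphi^\epsilon)\to\be(\bphi)$ in $L^q$. The data are \emph{well prepared} if:
\begin{itemize}
\item[(A1)] $v^\epsilon_0\to1$ locally uniformly in $(\Omega\cup\Gamma_D)\setminus\Gamma$;
\item[(A2)] for every $\bphi\in\mathcal V$ there are $\bphi^\epsilon$ with $\bphi^\epsilon\rightsquigarrow\bphi$;
\item[(A3)] $\bu_0^\epsilon\rightsquigarrow\bu_0$, and $\bu_1^\epsilon\to\bu_1$ in $L^2(\Omega)^d$.
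\end{itemize}
Conditions (A1) and (A2) say that the body is initially sound away from $\Gamma$ and broken along $\Gamma$. The main results are as follows.

\begin{theorem}\label{t:limit}
Let $d\in\{2,3\}$ and $p\in(1,2]$, let $\nu>0$ be fixed, and let the data be well prepared. There is a unique $\bu\in W^{2,2}(0,T;L^2(\Omega)^d)\cap W^{1,\infty}(0,T;\mathcal V)$ with $\bu(0)=\bu_0$, $\bu_t(0)=\bu_1$ and
\begin{equation}\label{e:sharp}
\int_{\Omega\setminus\Gamma}\bu_{tt}\cdot\bphi+\bS(\be(\bu+\nu\bu_t)):\be(\bphi)\dd x=\int_\Omega\boldf\cdot\bphi\dd x\quad\text{for all }\bphi\in\mathcal V\text{ and a.e. }t .
\end{equation}
As $\epsilon\to0$,
\begin{itemize}
\item $\bu^\epsilon\to\bu$ in $C^1([0,T];L^2(\Omega)^d)$;
\item $b(v^\epsilon)^{1/q}\be(\bu^\epsilon)\to\be(\bu)$ in $L^\infty(0,T;L^q(\Omega))$ and $b(v^\epsilon)^{1/q}\be(\bu^\epsilon_t)\to\be(\bu_t)$ in $L^q(Q)$;
\item $\cH(v^\epsilon(t))-\cH(v_0^\epsilon)\to0$ uniformly in $t\in[0,T]$.
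\end{itemize}
\end{theorem}

\begin{theorem}\label{t:conf}
Suppose that $(d,p)$ is not critical, and let $(\bu,v)$ be a weak energy solution. Let $B_{2R}$ be an admissible ball with $R\le1$, and suppose that $v_0\ge1-\frac\delta2$ in $B_R$. Then, for all $t\in[0,T]$,
\begin{equation}\label{e:conf}
0\le v_0-v(t)\le\frac C\nu\Big(\frac{\epsilon^{\beta+1-d}}{R^\beta}\Big)^{1/q}\quad\text{in }B_{R/2}.
\end{equation}
Here $\beta>d-1$, and if $d=2$ then $\beta$ may be any number in $(1,2)$.
\end{theorem}

\begin{theorem}\label{t:vanish}
Let $d=p=2$, let the data be well prepared, and suppose that $\nu=\nu_\epsilon\to0$ with $\nu_\epsilon\ge\epsilon^\kappa$ for some $\kappa<\frac12$. Let $\bu$ be the finite-energy weak solution of \eqref{e:sharp} with $\nu=0$ and data $\bu_0,\bu_1$. Then, for every $t\in[0,T]$,
\[
\big(\bu^\epsilon,\ \bu^\epsilon_t,\ b(v^\epsilon)^{1/2}\be(\bu^\epsilon)\big)(t)\to\big(\bu,\ \bu_t,\ \be(\bu)\big)(t)\ \text{ in }L^2(\Omega),\qquad\cH(v^\epsilon(t))-\cH(v^\epsilon_0)\to0 .
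\]
\end{theorem}

There is no restriction on the size of the load. When $p=2$ the limit problem is linear, so a non-zero energy release rate can be made as large as we like by scaling $\boldf$ in the following example.

\begin{remark}
The usual initial data are well prepared. Let $D=\operatorname{dist}(\cdot,\Gamma)$. Suppose that $\Gamma\cap\overline{\Gamma_D}=\emptyset$, that $|\{D<s\}|\le Cs$ for $s\le1$, that $\Omega\setminus\Gamma$ is a finite union of Lipschitz domains, and that $\eta_\epsilon=o(\epsilon^{q-1})$. Take $\bu_0^\epsilon=\mathbf 0$ and a fixed $\bu_1\in W^{1,q}_D(\Omega)^d$. Let $v_0^\epsilon$ minimise $\cH$ among the functions that equal $0$ on $\{D<\epsilon\}$ and $1$ on $\Gamma_D$.

Then \eqref{e:M} and (A3) hold, and so does \eqref{e:min} at $t=0$. Lemma~\ref{l:pot}, applied to $1-v_0^\epsilon$ with $m=0$, gives (A1). By Korn's inequality $\mathcal V\subset W^{1,q}(\Omega\setminus\Gamma)^d$, so bounded functions are dense in $\mathcal V$. For bounded $\bphi$ we have $\min\{1,(2D/\epsilon-1)^+\}\bphi\rightsquigarrow\bphi$, because $\eta_\epsilon\epsilon^{1-q}\to0$. A diagonal argument gives (A2).
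\end{remark}

The proofs proceed as follows. We derive uniform bounds and the optimality conditions for $v$, and from these the pointwise bounds on $v_t$. We then control the advance of the damaged region and prove Theorem~\ref{t:conf}. Once no new crack can appear, the limit is identified by monotonicity. We use the abbreviations
\[
z=1-v,\qquad y=-v_t\ge0,\qquad m=b(v)|\be(\bw)|^q,\qquad\bg=\bu_{tt}-\boldf .
\]

\subsection{$\epsilon$-independent {\it a priori} bounds}

The second estimate below is obtained as in \cite{LOS,P}. We check that it holds for every solution and is uniform in the parameters.

\begin{lemma}\label{l:apriori}
Every weak energy solution satisfies
\[
\sup_{t}\big(\|\bu(t)\|_2+\mathcal F(t)\big)\le C,\qquad\operatorname*{ess\,sup}_t\int_\Omega m\dd x+\nu\int_Q|\bg|^2\dd x\dd t\le C .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e:en} and Gronwall's inequality. For the second, extend $\bw$ and $v$ to negative times by their initial values, and put $P(t)=\mathcal E(\bw(t),v(t))$. Since $W$ is convex and $v_t\le0$, for $h>0$ we have
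\[
\int_\Omega b(v(t))\bS(\be(\bw(t))):\be\big(\bw(t)-\bw(t-h)\big)\dd x\ge P(t)-P(t-h).
\]
We test \eqref{e:mom} with $h^{-1}(\bw(t)-\bw(t-h))$, integrate in time and let $h\to0$. For a.e.\ $t$ this gives
\[
P(t)+\int_0^t\!\!\int_\Omega(\bu_{tt}-\boldf)\cdot(\bu_t+\nu\bu_{tt})\dd x\dd s\le P(0).
\]
The claim follows from \eqref{e:M}, the first bound and Young's inequality.
\end{proof}

Let $\cB(z,\chi)=\int_\Omega2\epsilon\nabla z\cdot\nabla\chi+\frac1{2\epsilon}z\chi\dd x$, so that $\cH(v)=\frac12\cB(z,z)$. We write $W$ for $W(\be(\bu))$. This function belongs to $W^{1,\infty}(0,T;L^1(\Omega))$, with $W_t=\bS(\be(\bu)):\be(\bu_t)$. Testing \eqref{e:mom} with $\bu_t$ and subtracting the result from \eqref{e:en}, we obtain
\begin{equation}\label{e:red}
\Big[\mathcal E(\bu,v)+\cH(v)\Big]_0^t=\int_0^t\!\!\int_\Omega b(v)W_t\dd x\dd s .
\end{equation}

\begin{lemma}\label{l:kkt}
For every $t$, the functional $\Lambda_t(\chi)=\cB(z(t),\chi)-2\int_\Omega v(t)W(t)\chi\dd x$ is continuous on $H^1_D(\Omega)$, and $\Lambda_t(\chi)\ge0$ if $\chi\ge0$. For a.e.\ $t$ we have $\Lambda_t(y(t))=0$. In particular, $\cH(v(t))$ is non-decreasing.
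\end{lemma}

\begin{proof}
For bounded $\chi\ge0$, take $\tilde v=v-s\chi$ in \eqref{e:min} and let $s\downarrow0$. This gives $2\int vW\chi\le\cB(z,\chi)$, and monotone convergence extends the inequality to all $\chi\ge0$ in $H^1_D(\Omega)$. Applying it to $|\chi|$ proves continuity.

Let $t$ be a time at which $z$, $W$ and the right-hand side of \eqref{e:red} are differentiable, with the expected derivatives. Put $y_h=h^{-1}(z(t+h)-z(t))$ for $h>0$. Since
\[
\frac1h\int_\Omega b(v(t+h))\big(W(t+h)-W(t)\big)\dd x\to\int_\Omega b(v)W_t\dd x,
\]
the identity \eqref{e:red} yields
\[
\cB(z,y)=\lim_{h\downarrow0}\int_\Omega\big(v(t)+v(t+h)\big)W(t)y_h\dd x\le\lim_{h\downarrow0}2\int_\Omega v(t)W(t)y_h\dd x=2\int_\Omega vWy\dd x .
\]
Hence $\Lambda_t(y)=0$, and $\frac{\mathrm d}{\mathrm dt}\cH(v)=\cB(z,y)\ge0$.
\end{proof}

\subsection{Pointwise bounds on the rate of damage}

The next proposition is the central estimate. The source term in \eqref{e:rate} carries the degenerate weight $b(v)$, so it is controlled even where the material is broken.

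\begin{proposition}\label{p:rate}
For a.e.\ $t$ we have $\|y\|_q\le C/\nu$ and, for every admissible ball $B_{2R}$ with $R\ge\epsilon$,
\begin{align}
(\nu y)^q&\le CI_\epsilon[m\mathbf 1_{B_{2R}}]+C\epsilon^{1-d}e^{-R/8\epsilon}&&\text{in }B_R,\label{e:rate}\\
y-4\epsilon^2\Delta y&\le C\epsilon\nu^{-1}|\be(\bw)|^q&&\text{in }\mathcal D'(B_{2R}).\label{e:lin}
\end{align}
\end{proposition}

\begin{proof}
Fix $t$ as in the previous proof. Let $\chi\in H^1_D(\Omega)$ be bounded, with $0\le\chi\le cy$ for some $c$. Both $\Lambda_t(\chi)$ and $\Lambda_t(cy-\chi)$ are non-negative and their sum is zero. Therefore $\Lambda_t(\chi)=0\le\Lambda_{t-h}(\chi)$, which reads
\[
\cB\big(z(t)-z(t-h),\chi\big)+2\int_\Omega\big(z(t)-z(t-h)\big)W(t-h)\chi\dd x\le2\int_\Omega v(t)\big(W(t)-W(t-h)\big)\chi\dd x .
\]
We divide by $h$ and use Fatou's lemma in the second term to get
\begin{equation}\label{e:diff}
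\cB(y,\chi)+2\int_\Omega yW\chi\dd x\le2\int_\Omega vW_t\chi\dd x .
\end{equation}
From $\nu W_t=\bS(\be(\bu)):(\be(\bw)-\be(\bu))$ we have the two bounds
\begin{equation}\label{e:Wt}
\nu W_t\le C|\be(\bu)|^{q-1}|\be(\bw)|,\qquad\nu W_t\le W(\be(\bw)).
\end{equation}
Let $0\le\phi\in C^\infty(\mathbb R^d)$. Take $\chi=\min\{ny,1\}\phi$ in \eqref{e:diff}, drop the non-negative terms containing $|\nabla y|^2$ and $yW$, and let $n\to\infty$. With the second bound in \e qref{e:Wt}, this proves \eqref{e:lin}.

Next take $\chi=y_n^{q-1}\phi$ with $y_n=\min\{y,n\}$, which is allowed because $q\ge2$. Let $\Psi=\int_0^y\min\{s,n\}^{q-1}\dd s$. Then $y_n^q/q\le\Psi\le yy_n^{q-1}$, and $\cB(y,\chi)\ge\cB(\Psi,\phi)$. By the first bound in \eqref{e:Wt} and Young's inequality,
\[
vW_t\,y_n^{q-1}\le Wy_n^q+C\nu^{-q}v^q|\be(\bw)|^q .
\]
The first term on the right is absorbed by the left-hand side of \eqref{e:diff}. Since $v^q\le b(v)$, we arrive at
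\[
\int_\Omega4\epsilon^2\nabla\Psi\cdot\nabla\phi+\Psi\phi\dd x\le C\epsilon\nu^{-q}\int_\Omega m\phi\dd x .
\]
The choice $\phi=1$ and Lemma~\ref{l:apriori} give $\|\Psi\|_1\le C\epsilon\nu^{-q}$. The extension of $\Psi$ by zero belongs to $H^1(B_{2R})$. We apply Lemma~\ref{l:pot} and let $n\to\infty$.
\end{proof}

Inside a ball where the material is sound, the potential is controlled by the distance to the edge of the ball. In the next three statements, $B_{2R}$ is an admissible ball centred at the origin, with $\epsilon\le R\le1$, and
\[
E(t)=\int_{B_{2R}}m\dd x,\qquad G(t)=\|\bg(t)\|^p_{L^2(B_{2R})},\qquad X=\epsilon^{\beta+1-d}.
\]

\begin{lemma}\label{l:sound}
The following holds for a.e.\ $t$. Suppose that $\rho\le R$ and $z(t)\le\delta$ in $B_\rho$. Then, for a.e.\ $x\in B_\rho$ and with $r=\rho-|x|$,
\begin{equation}\label{e:sound}
(\nu y)^q\le C\epsilon^{1-d}\Big[\min\big\{(\epsilon/r)^\tau,(\epsilon/r)^\beta\big\}E+\epsilon^\gamma G+e^{-R/8\epsilon}\Big].
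\end{equation}
In the non-critical cases there is $\epsilon_0=\epsilon_0(\beta)>0$ such that, for $\epsilon\le\epsilon_0$, we also have
\begin{equation}\label{e:sound2}
\nu y\le C(Xr^{-\beta})^{1/q}+CX(1+G).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{l:ell} applies with $b_0=\frac12$ on every ball contained in $B_r(x)$. Iterating \eqref{e:step} and using $\beta\ne\beta_1$, we get
\[
\int_{B_s(x)\cap B_{2R}}m\dd\xi\le C\min\{1,(s/r)^\beta\}E+Cs^\gamma G\qquad\text{for all }s>0.
\]
We multiply by $\epsilon^{-d}|k'(s/\epsilon)|$ and integrate in $s$. Since $\beta,\gamma>\tau$, this bounds $I_\epsilon[m\mathbf 1_{B_{2R}}](x)$ by the right-hand side of \eqref{e:sound}. Now \eqref{e:sound} follows from \eqref{e:rate}.

In the non-critical cases $\gamma=\beta$, so both $I_\epsilon[m\mathbf 1_{B_{2R}}](x)$ and $(\nu y)^q$ are at most $CX(r^{-\beta}+G)$. This gives \eqref{e:sound2} if $G\le r^{-\beta}$ or $XG\ge1$. Otherwise $r^\beta>X$, that is, $r/\epsilon>\epsilon^{-(d-1)/\beta}$. In that case we use \eqref{e:lin} and Lemma~\ref{l:pot} on $B_r(x)$, where $|\be(\bw)|^q\le2m$. For small $\epsilon$ we obtain
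\[
\nu y\le CI_\epsilon[m\mathbf 1_{B_{2R}}](x)+C\epsilon^{-d}e^{-r/16\epsilon}\le CXG+CX.\qedhere
\]
\end{proof}

\subsection{The advance of the damaged region}

We have not assumed that $v$ is continuous, so we must first exclude the instantaneous appearance of damage on very small sets. This step is qualitative, and its constants are allowed to depend on $\epsilon$, $\eta$ and $\nu$. Let $N(t)=(1+G(t))^{1/q}$.

\begin{lemma}\label{l:short}
There are $c_*,C_*>0$, depending also on $\epsilon,\eta,\nu$, with the following property. Suppose that $B_\lambda(x)\subset B_R$, that $z(s)\le\delta$ in $B_\lambda(x)$, and that $t>s$ satisfies $\varrho:=\lambda^{-\tau/q}\int_s^tN\le c_*$. Then
\[
\fint_{B_{\vartheta^j\lambda}(x)}\big(z(t)-z(s)\big)\dd x'\le C_*\varrho\qquad\text{for all }j\ge0 .
\]
\end{lemma}

\begin{proof}
Let $r_j=\vartheta^j\lambda$. We show by induction on $j$ that, at a.e.\ time in $(s,t)$,
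\begin{equation}\label{e:ind}
\int_{B_{r_i}(x)}|\be(\bw)|^q\dd\xi\le C_1\vartheta^{i(d-1)}N^q\qquad\text{for }0\le i\le j .
\end{equation}
Choose $C_1=C_1(\eta)$ so large that this holds for $j=0$, by Lemma~\ref{l:apriori}, and that $C_1(\vartheta^{d-1}-\vartheta^\beta)\ge C(\eta)$, where $C(\eta)$ is the constant in \eqref{e:step}.

Assume \eqref{e:ind}. By \eqref{e:rate}, \eqref{e:avg} and $\tau<d-1$, with constants independent of $j$,
\[
\fint_{B_{r_j}(x)}y^q\dd x'\le C\lambda^{-\tau}+C\sum_{i\le j}r_i^{-\tau}\int_{B_{r_i}(x)}m\dd\xi\le C_*^q\lambda^{-\tau}N^q .
\]
Jensen's inequality and integration in time give the assertion of the lemma for this $j$. Hence, if $C_*c_*\le\delta\,\theta(\eta)$, the set $\{z>2\delta\}$ occupies at most a fraction $\theta(\eta)$ of $B_{r_j}(x)$ at every time in $(s,t)$. So \eqref{e:step} holds on this ball with $b_0=\eta$. Since $r_j^{\beta_1}\le\vartheta^{j(d-1)}$, the choice of $C_1$ gives \eqref{e:ind} for $j+1$.
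\end{proof}

\begin{proposition}[Moving barrier]\label{p:barrier}
Let $A,h\in L^1(t_0,t_1)$ and $K\in L^1(0,R)$ be non-negative Borel functions. Suppose that, for a.e.\ $t\in(t_0,t_1)$, whenever $\rho\le R$ and $z(t)\le\delta$ in $B_\rho$ we have
\[
y(t,x)\le A(t)K(\rho-|x|)+h(t)\quad\text{in }B_\rho .
\]
Put
\[
\Xi=\frac2R\int_0^RK\dd r\int_{t_0}^{t_1}A\dd t+\int_{t_0}^{t_1}h\dd t .
\]
If $\|z(t_0)\|_{L^\infty(B_R)}+\Xi<\delta$, then $z(t_1)-z(t_0)\le\Xi$ in $B_{R/2}$.
\end{proposition}

\begin{proof}
By replacing $A$ with $A+\iota N$ and letting $\iota\downarrow0$ at the end, we may assume that $A\ge\iota N$ for some $\iota>0$. Define
\[
\rho(t)=R-\frac R2\,\Big(\int_{t_0}^tA\Big)\Big/\Big(\int_{t_0}^{t_1}A\Big).
\]
Let $t_*\le t_1$ be the largest time such that $z(s)\le\delta$ in $B_{\rho(s)}$ for all $s\in[t_0,t_*]$. It exists because $z$ is continuous with values in $L^2$. For a.e.\ $x\in B_{\rho(t_*)}$, the substitution $r=\rho(s)-|x|$ gives
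\begin{equation}\label{e:bar}
z(t_*,x)-z(t_0,x)\le\int_{t_0}^{t_*}A(s)K(\rho(s)-|x|)+h(s)\dd s\le\Xi .
\end{equation}
In particular, $z(t_*)\le\delta-\varsigma$ in $B_{\rho(t_*)}$ for some $\varsigma>0$.

Suppose that $t_*<t_1$. For $t>t_*$ let $\lambda=\rho(t_*)-\rho(t)$. Since $A\ge\iota N$, we have $\int_{t_*}^tN=O(\lambda)$, and so
\[
\lambda^{-\tau/q}\int_{t_*}^tN=O(\lambda^{1-\tau/q})\to0\qquad\text{as }t\downarrow t_* .
\]
For every $x\in B_{\rho(t)}$, the ball $B_\lambda(x)$ lies in $B_{\rho(t_*)}$. Lemma~\ref{l:short} and Lebesgue's differentiation theorem therefore give $z(t)-z(t_*)\le\varsigma$ in $B_{\rho(t)}$, for all $t>t_*$ close to $t_*$. This contradicts the definition of $t_*$. Hence $t_*=t_1$, and \eqref{e:bar} is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conf}]
Let $\varpi=\nu^{-1}(XR^{-\beta})^{1/q}$. Since $0\le v\le1$, we may assume that $\varpi$ is smaller than a suitable constant. This forces $\epsilon\le\min\{R,\epsilon_0\}$. By \eqref{e:sound2}, Proposition~\ref{p:barrier} applies on $(0,T)$ with
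\[
A=C\nu^{-1}X^{1/q},\qquad K(r)=r^{-\beta/q},\qquad h=C\nu^{-1}X(1+G).
\]
The function $K$ is integrable because $\beta<q$, and Lemma~\ref{l:apriori} gives $\int_0^TG\le C\nu^{-p/2}$. Since $1+\frac p2\le q$,
\[
\Xi\le C\varpi+CX\nu^{-1-p/2}\le C\varpi+C\varpi^q\le C\varpi<\frac\delta2 .
\]
This proves \eqref{e:conf} for $t=T$, and hence for all $t$.
\end{proof}

In the critical case the gain in $\epsilon$ is lost. We replace it by the smallness of short time intervals.

\begin{proposition}\label{p:null}
Let $\nu$ be fixed and assume (A1). Every sequence $\epsilon\to0$ has a subsequence for which the following holds. There is a relatively closed set $Z\subset U$ with $\mathscr H^{d-1}(Z)=0$ such that every point of $U\setminus Z$ has a neighbourhood in which $z^\epsilon(T)\le\delta$ for all small $\epsilon$.
\end{proposition}

\begin{proof}
In the non-critical cases Theorem~\ref{t:conf} allows us to take $Z=\emptyset$. Let $d=3$ and $p=2$. In this proof, constants may depend on $\nu$. Along a subsequence, $\int_0^T(m^\epsilon+|\bg^\epsilon|^2)\dd t$ converges weakly-* to a finite measure $\mu$ on $\mathbb R^3$. By \cite[Theorem~2.56]{AFP}, for $\mathscr H^2$-a.e.\ $x_0\in U$,
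\[
\Theta:=\sup_{R\le1}R^{-2}\mu\big(\overline{B_{2R}(x_0)}\big)<\infty .
\]
The set of points having a neighbourhood as in the statement is open. It therefore suffices to show that it contains every such $x_0$. All balls below are centred at $x_0$.

By \eqref{e:sound} with $\gamma=q=2$, Proposition~\ref{p:barrier} applies with
\[
A=CE^{1/2},\qquad K(r)=\frac1\epsilon\min\big\{(\epsilon/r)^{\tau/2},(\epsilon/r)^{\beta/2}\big\},\qquad h=CG^{1/2}+\frac C\epsilon e^{-R/16\epsilon}.
\]
Since $\tau<2<\beta$, we have $\int_0^\infty K\le C$. Also $K$ is non-increasing, and $K(r)\to0$ as $\epsilon\to0$ for each fixed $r>0$. For fixed $R$, $t_0$ and $t_1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:crit}
\limsup_{\epsilon\to0}\Xi\le C_2\sqrt{(t_1-t_0)\Theta},\qquad\limsup_{\epsilon\to0}\int_0^Th\dd t\le C_2R\sqrt{T\Theta}.
\end{equation}
Choose $n\in\mathbb N$ with $C_2\sqrt{T\Theta/n}<\delta/2$. Choose $R_0\le1$ with $C_2R_0\sqrt{T\Theta}<\delta/4$, such that $B_{2R_0}\Subset U$ is admissible. Set $s_j=jT/n$ and $R_j=4^{-j}R_0$.

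We claim that $z^\epsilon(s_j)\le\delta$ in $B_{R_j}$ for small $\epsilon$. For $j=0$ this is (A1). If it holds for some $j<n$, then $y^\epsilon\le AK(R_j/2)+h$ in $(0,s_j)\times B_{R_j/2}$, where $A$ and $h$ correspond to $R=R_j$. Integrating in time and using (A1) and the second bound in \eqref{e:crit}, we find that $z^\epsilon(s_j)\le\delta/2$ in $B_{R_j/2}$ for small $\epsilon$. Proposition~\ref{p:barrier} on $(s_j,s_{j+1})$, with $R=R_j/2$, now gives the claim for $j+1$. The case $j=n$ completes the proof.
\end{proof}

\subsection{The limit $\epsilon\to0$}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Uniqueness follows by testing the difference of two solutions $\bxi$ with $e^{-\lambda t}(\bxi+\nu\bxi_t)$ and using \eqref{e:mono} and Lemma~\ref{l:inertia}. It is therefore enough to prove convergence along a subsequence of any given sequence, and we start from the one in Proposition~\ref{p:null}.

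Let $\omega_\epsilon=b(v^\epsilon)^{1/q}$. It is bounded and non-increasing in time. Since $\|z^\epsilon(T)\|_2^2\le C\epsilon$, it converges to $1$ in measure, uniformly in time. Put $\bA^\epsilon=\omega_\epsilon\be(\bw^\epsilon)$. By the homogeneity of $\bS$, equation \eqref{e:mom} reads
\begin{equation}\label{e:mom2}
\int_\Omega\bu^\epsilon_{tt}\cdot\bphi+\bS(\bA^\epsilon):\omega_\epsilon\be(\bphi)\dd x=\int_\Omega\boldf\cdot\bphi\dd x .
\end{equation}
By Lemma~\ref{l:apriori} we may assume that $\bu^\epsilon\rightharpoonup\bu$ in $W^{2,2}(0,T;L^2)$, that $\bA^\epsilon\overset*\rightharpoonup\bA$ in $L^\infty(0,T;L^q)$, and that $\bS(\bA^\epsilon)\overset*\rightharpoonup\bT$ in $L^\infty(0,T;L^p)$. By (A3), $\bu$ has the required initial data.

We first show that $\bw(t)\in\mathcal V$ for a.e.\ $t$. On compact subsets of $U\setminus Z$ we have $\omega_\epsilon\ge\frac12$ for small $\epsilon$. Hence, by Korn's inequality, $\bw(t)\in W^{1,q}_{loc}(U\setminus Z)^d$ and $\be(\bw(t))=\bA(t)$ there. Fix a unit vector $\boldsymbol e$. Almost every line parallel to $\boldsymbol e$ misses $Z$, because $\mathscr H^{d-1}(Z)=0$. On almost every such line, $\bw(t)\cdot\boldsymbol e$ is locally absolutely continuous in $U$, with derivative $\bA(t)\boldsymbol e\cdot\boldsymbol e$. So this is its distributional derivative in the direction $\boldsymbol e$ on all of $U$. By polarisation, $\be(\bw(t))=\bA(t)$ in $\mathcal D'(U)$, and Korn's inequality gives $\bw(t)\in\mathcal V$. Since $\bu+\nu\bu_t=\bw$ and $\bu_0\in\mathcal V$, it follows that $\bu\in W^{1,\infty}(0,T;\mathcal V)$.

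Given $\bphi\in\mathcal V$, take $\bphi^\epsilon\rightsquigarrow\bphi$. The ratio $\omega_\epsilon/\omega_\epsilon(0)$ is at most $1$ and tends to $1$ in measure, so $\omega_\epsilon\be(\bphi^\epsilon)\to\be(\bphi)$ in $L^q(Q)$. As $\mathcal V$ is separable, \eqref{e:mom2} yields
\begin{equation}\label{e:mom3}
\int_{\Omega\setminus\Gamma}\bu_{tt}\cdot\bphi+\bT:\be(\bphi)\dd x=\int_\Omega\boldf\cdot\bphi\dd x\quad\text{for all }\bphi\in\mathcal V\text{ and a.e. }t .
\end{equation}

Next, for $t\in[0,T]$ and $\lambda=4/\nu$, consider
\[
J_\epsilon(t)=\int_0^t\!\!\int_\Omega e^{-\lambda s}\Big[(\bu^\epsilon_{tt}-\bu_{tt})\cdot(\bw^\epsilon-\bw)+\big(\bS(\bA^\epsilon)-\bS(\bA)\big):(\bA^\epsilon-\bA)\Big]\dd x\dd s .
\]
By \eqref{e:mom2}, the terms $\bu_{tt}^\epsilon\cdot\bw^\epsilon+\bS(\bA^\epsilon):\bA^\epsilon$ may be replaced by $\boldf\cdot\bw^\epsilon$. All terms then pass to the weak limit, and \eqref{e:mom3} with $\bphi=\bw$ shows that $J_\epsilon(t)\to0$. By Lemma~\ref{l:inertia}, \eqref{e:mono} and (A3), we deduce that $\bA^\epsilon\to\bA$ in $L^q(Q)$ and that $(\bu^\epsilon,\bu_t^\epsilon)(t)\to(\bu,\bu_t)(t)$ in $L^2(\Omega)$. The latter convergence is uniform in $t$, by equicontinuity. In particular $\bT=\bS(\be(\bw))$, which proves \eqref{e:sharp}.

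Solving $\bu^\epsilon+\nu\bu^\epsilon_t=\bw^\epsilon$ for $\bu^\epsilon$ gives
\[
\omega_\epsilon(t)\be(\bu^\epsilon(t))=e^{-t/\nu}\frac{\omega_\epsilon(t)}{\omega_\epsilon(0)}\,\omega_\epsilon(0)\be(\bu_0^\epsilon)+\frac1\nu\int_0^te^{(s-t)/\nu}\frac{\omega_\epsilon(t)}{\omega_\epsilon(s)}\bA^\epsilon(s)\dd s .
\]
The ratios lie between $\omega_\epsilon(T)/\omega_\epsilon(0)$ and $1$. Hence $\omega_\epsilon\be(\bu^\epsilon)\to\be(\bu)$ in $L^q(\Omega)$, uniformly in $t$, and consequently $\omega_\epsilon\be(\bu_t^\epsilon)\to\be(\bu_t)$ in $L^q(Q)$. Finally, \eqref{e:red} can be written as
\[
\cH(v^\epsilon(t))-\cH(v_0^\epsilon)=\int_0^t\!\!\int_\Omega\bS(\omega_\epsilon\be(\bu^\epsilon)):\omega_\epsilon\be(\bu_t^\epsilon)\dd x\dd s-\Big[\int_\Omega W(\omega_\epsilon\be(\bu^\epsilon))\dd x\Big]_0^t .
\]
The right-hand side converges uniformly in $t$ to the same expression for $\bu$ with weight $1$, which is zero by the chain rule.
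\end{proof}

\subsection{Limit in the case of vanishing viscosity}

\begin{proof}[Proof of Theorem \ref{t:vanish}]
Choose $\beta\in(1+2\kappa,2)$. By Theorem~\ref{t:conf} and (A1), $v^\epsilon(T)\to1$ locally uniformly in $U$. By Lemma~\ref{l:apriori} and \eqref{e:mom2}, $\bu^\epsilon$ and $\bu^\epsilon_t$ are bounded in $L^2(\Omega)$ and weakly equicontinuous in time. Along a subsequence they therefore converge weakly, for every $t$, to limits $\bu(t)$ and $\bu_t(t)$. As in the previous proof, $\bu(t)\in\mathcal V$ and $\omega_\epsilon\be(\bu^\epsilon)(t)\rightharpoonup\be(\bu(t))$ for every $t$. Likewise $\bA^\epsilon\rightharpoonup\be(\bu)$ in $L^2(Q)$, because $\bw^\epsilon\rightharpoonup\bu$.

Since $\bS$ is linear, (A2) allows us to pass to the limit in \eqref{e:mom2}. Thus $\bu\in L^\infty(0,T;\mathcal V)\cap W^{1,\infty}(0,T;L^2)$ solves \eqref{e:sharp} with $\nu=0$, in the sense of distributions in time. This is a linear wave equation in the fixed Hilbert space $\mathcal V$. Its solution in this class is unique and satisfies the energy equality at every time \cite[Chapter~3, Section~8]{LM}.

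It follows from (A3) that the right-hand side of \eqref{e:en}, less $\cH(v_0^\epsilon)$, converges to the mechanical energy of $\bu$ at time $t$. The left-hand side, less $\cH(v_0^\epsilon)$, is the sum of the mechanical energy of $\bu^\epsilon$, the viscous dissipation, and $\cH(v^\epsilon(t))-\cH(v_0^\epsilon)$. The first term is weakly lower semi-continuous. The other two are non-negative, by \eqref{e:mono} and Lemma~\ref{l:kkt}. Hence these two tend to zero and the mechanical energies converge, which gives the strong convergence.
\end{proof}

For data that satisfy only \eqref{e:M}, the locally uniform convergence of $v$ obtained above fails when $\kappa=\frac12$. This shows that the threshold in Theorem~\ref{t:conf} is sharp. It does not show that the threshold in Theorem~\ref{t:vanish} is.

\begin{proposition}
Let $d=p=2$, $0\in\Omega$ and $\nu=\sqrt\epsilon$. Take $\boldf=\bu_0=\mathbf 0$, $v_0=1$ and $\bu_1(x)=\nu^{-1}\boldsymbol\psi(x/\nu)$, where $\mathbf 0\ne\boldsymbol\psi\in C_c^\infty(B_1)^2$. Then \eqref{e:M} holds uniformly in $\epsilon$, but $\|1-v(T)\|_{L^\infty(B_{2\nu})}\ge c>0$ for all small $\epsilon$.
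\end{proposition}

\begin{proof}
The norms $\|\bu_1\|_2$ and $\|\nu\be(\bu_1)\|_2$ do not depend on $\epsilon$. Let $\boldsymbol\Phi=\nu\be(\bu_1)$ and $j(t)=\int\be(\bu(t)):\boldsymbol\Phi\dd x$. Then $j(0)=0$ and $j'(0)\ge c/\nu$. Testing \eqref{e:mom} with $\diver\boldsymbol\Phi$ gives $|j''|\le C/\nu^2$. Hence $j(t)\ge c$, and so $\int_{B_\nu}W(t)\dd x\ge c$, at some time $t$ of order $\nu$. Let $\zeta$ be a standard cut-off function between $B_\nu$ and $B_{2\nu}$, and put $s=\|z(t)\|_{L^\infty(B_{2\nu})}$. The inequality $\Lambda_t(\zeta)\ge0$ gives
\[
c(1-s)\le\int z\Big(\frac\zeta{2\epsilon}-2\epsilon\Delta\zeta\Big)\dd x\le Cs.\qedhere
\]
\end{proof}

\section{The sharp-interface limit for strain-limiting problems}\label{s:sl}

We now take any $d\ge2$, $\Gamma_D=\partial\Omega$, constants $a,\alpha>0$, and $F(\bT)=(1+|\bT|^a)^{-1/a}\bT$. Fix $\bu_0$, $\bu_1$ and $\boldf\in L^2(Q)^d$. Given a bounded function $b\ge0$ on $Q$, a \emph{motion with stiffness $b$} is a couple
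\[
\bu\in W^{2,2}(0,T;L^2(\Omega)^d)\cap W^{1,2}(0,T;W^{1,2}_0(\Omega)^d),\qquad\bT\in L^1(Q)^{d\times d},
\]
with initial data $\bu_0,\bu_1$, such that
\[
\bu_{tt}=\diver(b\bT)+\boldf\ \text{ in }\mathcal D'(Q),\qquad\be(\bu_t+\alpha\bu)=F(\bT)\ \text{ in }Q.
\]
The case $b=1$ is the uncracked body. Its existence theory, for data satisfying a safety strain condition, is given in \cite{BPSS}. The phase-field solutions of \cite[Section~3]{P} are motions with stiffness $\max\{v,0\}^2+\eta$. The following result uses nothing about the evolution of $v$ except a bound on the surface energy. In particular, it allows the rate-dependent term of \cite{P} and any initial crack.

\begin{theorem}\label{t:sl}
Let $(\bu,\bT)$ be a motion with stiffness $1$. Let $(\bu^\epsilon,\bT^\epsilon)$ be motions with stiffness $b_\epsilon=\max\{v^\epsilon,0\}^2+\eta_\epsilon$, where $v^\epsilon\le1$, $\sup_{\epsilon,t}\cH(v^\epsilon(t))<\infty$ and $\eta_\epsilon\to0$. Then $\bu^\epsilon\to\bu$ in $C^1([0,T];L^2(\Omega)^d)$ and uniformly on $Q$.
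\end{theorem}

\begin{proof}
Both momentum equations may be tested, for a.e.\ $t$, with any $\bphi\in W^{1,2}_0(\Omega)^d$ for which $\be(\bphi)$ is bounded. Indeed, such a $\bphi$ is bounded, by the inequalities of Korn and Morrey. A partition of unity, inward translation and mollification then give functions in $C_c^\infty(\Omega)^d$ that converge to $\bphi$ in $W^{1,2}$ and have uniformly bounded symmetric gradients.

Let $\nu=1/\alpha$ and $\bxi=\bu^\epsilon-\bu$. Then $\be(\bxi+\nu\bxi_t)=\nu(F(\bT^\epsilon)-F(\bT))$ is bounded by $2\nu$. We test the difference of the equations with $e^{-\lambda t}(\bxi+\nu\bxi_t)$, where $\lambda=4/\nu$, and write $b_\epsilon\bT^\epsilon-\bT=b_\epsilon(\bT^\epsilon-\bT)+(b_\epsilon-1)\bT$. Lemma~\ref{l:inertia} and the monotonicity of $F$ give
\[
\sup_t\big(\|\bxi(t)\|_2^2+\|\bxi_t(t)\|_2^2\big)\le C\int_Q|1-b_\epsilon||\bT|\dd x\dd t .
\]
The right-hand side tends to zero, because $b_\epsilon$ is bounded and converges to $1$ in measure. Since $\bxi(0)=\mathbf 0$, we also have $|\be(\bxi)|\le2\nu$. So $\bxi$ is bounded in $L^\infty(0,T;W_0^{1,d+1}(\Omega)^d)$, and uniform convergence follows by interpolation.
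\end{proof}

The reason for this behaviour is that the phase field weakens the stress but leaves the bound on the strain in force. A phase-field model that approximates cracks in a strain-limiting solid has to relax this bound where $v$ is small.

\appendix
\section{Proof of Lemma \ref{l:ell}}

We call $\bh\in W^{1,q}(B_r)^d$ a \emph{free solution with coefficient $b$} if it vanishes outside $H$ and $\diver(b\,\bS(\be(\bh)))=\mathbf 0$ in $B_r\cap H$. If no coefficient is mentioned, then $b=1$.

\emph{Step 1: higher integrability.} If $b_0\le b\le2$ and $L\le1$, there are $q_1>q$ and $C$, depending on $b_0$, such that every free solution satisfies
\begin{equation}\label{a:meyers}
\Big(\fint_{B_{r/2}}|\be(\bh)|^{q_1}\Big)^{1/q_1}\le C\Big(\fint_{B_r}|\be(\bh)|^q\Big)^{1/q}.
\end{equation}
This is the usual Meyers estimate. Let $B_{4s}(x)\subset B_r$, and let $\zeta$ be a cut-off function between $B_s(x)$ and $B_{2s}(x)$. If $B_{2s}(x)\subset H$, test with $\zeta^q$ times $\bh$ minus a rigid motion. Otherwise $\bh$ vanishes on a fixed fraction of $B_{4s}(x)$, and we test with $\zeta^q\bh$. In both cases the Sobolev--Korn inequality gives a reverse H\"older inequality for $|\be(\bh)|$, and Gehring's lemma gives \eqref{a:meyers}.

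\emph{Step 2: decay for a flat boundary.} Let $\beta_*\in(0,2]$ with $\beta_*<d$. We show that there is $\beta_0>\beta_*$ such that, if $H$ is $\mathbb R^d$ or a half-space, every free solution satisfies
\begin{equation}\label{a:decay}
\int_{B_s}|\be(\bh)|^q\le C(s/r)^{\beta_0}\int_{B_r}|\be(\bh)|^q\qquad\text{for }s\le r .
\end{equation}
It suffices to treat balls centred at the origin, with $H=\mathbb R^d$ or $H=\{x_d>0\}$. For a general centre, one uses the second case down to the scale of its distance from $\partial H$, and the first case below that scale.

Let $\mathcal S$ be the set of free solutions in $B_1$ with $\int_{B_1}|\be(\bh)|^q\le1$, normalised by a rigid motion if $H=\mathbb R^d$. By Korn's inequality it is bounded in $W^{1,q}(B_1)$. Testing the difference of two equations with $\zeta(\bh-\bh')$ and using \eqref{e:mono} gives $\int\zeta|\be(\bh-\bh')|^q\le C(\zeta)\|\bh-\bh'\|_{L^q(B_1)}$. So $\mathcal S$ is compact in $W^{1,q}_{loc}(B_1)$.

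Let $\nabla'$ denote the full gradient if $H=\mathbb R^d$, and the tangential gradient otherwise. Write $\bV=\bV(\be(\bh))$. For a difference $\Delta_\sigma$ with increment $\sigma$ in one of these directions, testing with $\Delta_{-\sigma}(\zeta^2\Delta_\sigma\bh)$ gives
\[
\int\zeta^2|\Delta_\sigma\bV|^2\le C\int|\nabla\zeta|^2\big(|\be(\bh)|+|\be(\bh)(\cdot+\sigma)|\big)^{q-2}|\Delta_\sigma\bh|^2\le C(\zeta)|\sigma|^2 .
\]
Hence $\nabla'\bV\in L^2_{loc}(B_1)$.

Put $\Phi_{\bh}(s)=s^{-\beta_*}\int_{B_s}|\be(\bh)|^q$. We claim that $\inf_{s\le1/2}\Phi_{\bh}(s)=0$ for each $\bh\in\mathcal S$. Suppose instead that $\Phi_{\bh}\ge c>0$, and fix $\ell\in(0,1)$ with $\ell^{d-\beta_*}<\frac12$. There are $s_n\to0$ with $\Phi_{\bh}(\ell s_n)\ge\frac12\Phi_{\bh}(s_n)$, since otherwise $\Phi_{\bh}$ would tend to zero. Rescale $\bh$ from $B_{s_n}$ to obtain $\bh_n\in\mathcal S$ with $\Phi_{\bh_n}(1)=1$ and $\Phi_{\bh_n}(\ell)\ge\frac12$. Then
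\[
\int_{B_1}|\nabla'\bV(\be(\bh_n))|^2\le c^{-1}s_n^{2-\beta_*}\int_{B_{s_n}}|\nabla'\bV|^2\to0 .
\]
A limit $\bh_\infty\in\mathcal S$ of a subsequence therefore has $\nabla'\be(\bh_\infty)=0$ and $\Phi_{\bh_\infty}(\ell)\ge\frac12$.

If $H=\mathbb R^d$, then $\be(\bh_\infty)$ is constant. If $H$ is the half-space, each tangential derivative of $\bh_\infty$ is a rigid motion in $B_1$ that vanishes on half of the ball, so it is zero. Thus $\bh_\infty$ depends only on $x_d$. The equation then says that $\bS(\be(\bh_\infty))\boldsymbol e_d$ is constant in $B_1\cap H$, and by strict monotonicity so is $\be(\bh_\infty)$. In both cases $\Phi_{\bh_\infty}(\ell)\le\ell^{d-\beta_*}<\frac12$. This contradiction proves the claim.

The open sets $\{\bh:\Phi_{\bh}(s)<\frac12\}$, for $0<s\le\frac12$, thus cover the compact set $\mathcal S$. By homogeneity there is $s_0>0$ such that every free solution in $B_1$ satisfies $\Phi_{\bh}(s)\le\frac12\Phi_{\bh}(1)$ for some $s\in[s_0,\frac12]$. Iteration gives \eqref{a:decay}, with $\beta_0$ defined by $s_0^{\beta_0-\beta_*}=\frac12$.

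If $d=2$ we take $\beta_*=\beta$. If $d=3$ we take $\beta_*=2$ and require $\beta\in(2,\beta_0)$.

\emph{Step 3: an almost flat boundary.} There is $C'$ such that, for each $\ell\le\frac14$ and all $L\le L(\ell)$, every free solution satisfies
\begin{equation}\label{a:almost}
\int_{B_{\ell r}}|\be(\bh)|^q\le C'\ell^{\beta_0}\int_{B_r}|\be(\bh)|^q .
\end{equation}
If $B_{r/2}\subset H$, this follows from Step 2. For the remaining case, suppose that \eqref{a:almost} fails for a sequence $\bh_n$ with $r=1$, $\int_{B_1}|\be(\bh_n)|^q=1$ and $L_n\to0$. The functions $\bh_n$ vanish on a fixed fraction of $B_1$, so they are bounded in $W^{1,q}(B_1)$. Along a subsequence, the sets $H_n$ converge in $B_1$ to a half-space $H$. By the monotonicity argument of Step 2, $\be(\bh_n)$ converges in $L^q_{loc}(B_1\setminus\partial H)$, and by \eqref{a:meyers} it converges in $L^q(B_{1/2})$. The limit is a free solution for $H$. This contradicts \eqref{a:decay} if $C'$ exceeds the constant there.

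\emph{Step 4: comparison.} Let $J=\int_{B_r}|\be(\bw)|^q$. Let $\bh_1$ minimise $\int b(v)W(\be(\cdot))$ over $\bw+W_0^{1,q}(B_r\cap H)^d$. Then $\int_{B_r}b(v)|\be(\bh_1)|^q\le CJ$. For $\bphi\in W^{1,q}_0(B_r)^d$ we have $\|\bphi\|_{L^2}\le Cr^{1+d/2-d/q}\|\be(\bphi)\|_{L^q}$, and $p(1+\frac d2-\frac dq)=\beta_1$. Testing with $\bw-\bh_1$ and using \eqref{e:mono} therefore gives
\[
\int_{B_r}|\be(\bw-\bh_1)|^q\le C(b_0)\,r^{\beta_1}\|\bg\|_{L^2(B_r\cap H)}^p .
\]
Let $D=\{v<1-2\delta\}$. By \eqref{a:meyers} and H\"older's inequality, we can choose $\theta$, depending on $b_0$ and $\delta$, so that $\int_{D\cap B_{r/2}}|\be(\bh_1)|^q\le\delta^pJ$. Outside $D$ we have $b(v)\ge\frac12$ and $1-v^2\le4\delta$. Hence, with $C$ independent of $b_0$,
\[
\int_{B_{r/2}}|\be(\bh_1)|^q\le CJ,\qquad\int_{B_{r/2}}(1-v^2)^p|\be(\bh_1)|^q\le C\delta^pJ .
\]
Let $\bh_2$ minimise $\int W(\be(\cdot))$ over $\bh_1+W^{1,q}_0(B_{r/2}\cap H)^d$. Then $\int_{B_{r/2}}|\be(\bh_2)|^q\le CJ$, and the two equations give
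\[
(1+\eta)\int_{B_{r/2}}\big[\bS(\be(\bh_1))-\bS(\be(\bh_2))\big]:\be(\bh_1-\bh_2)=\int_{B_{r/2}}(1-v^2)\bS(\be(\bh_1)):\be(\bh_1-\bh_2).
\]
It follows that $\int_{B_{r/2}}|\be(\bh_1-\bh_2)|^q\le C\delta^pJ$. Applying \eqref{a:almost} to $\bh_2$ with $\ell=2\vartheta$, we conclude that
\[
\int_{B_{\vartheta r}}|\be(\bw)|^q\le C(\vartheta^{\beta_0}+\delta^p)J+C(b_0)\,r^{\beta_1}\|\bg\|^p_{L^2(B_r\cap H)} .
\]
We choose first $\vartheta$ with $C\vartheta^{\beta_0}\le\frac12\vartheta^\beta$, then $L\le L(2\vartheta)$ and $\delta$ with $C\delta^p\le\frac12\vartheta^\beta$, and finally $\theta(b_0)$. This proves \eqref{e:step}. \qed

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{AT} L. Ambrosio and V. M. Tortorelli. Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence. \emph{Comm. Pure Appl. Math.}, 43:999--1036, 1990.
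\bibitem{BM} J.-F. Babadjian and V. Millot. Unilateral gradient flow of the Ambrosio--Tortorelli functional by minimizing movements. arXiv:1207.3687.
\bibitem{BLR} B. Bourdin, C. J. Larsen and C. L. Richardson. A time-discrete model for dynamic fracture based on crack regularization. \emph{Int. J. Fract.}, 168:133--143, 2011.
\bibitem{BPSS} M. Bul\'{\i}\v{c}ek, V. Patel, Y. \c{S}eng\"ul and E. S\"uli. Existence and uniqueness of global weak solutions to strain-limiting viscoelasticity with Dirichlet boundary data. arXiv:2011.11683.
\bibitem{C} M. Caponi. Existence of solutions to a phase-field model of dynamic fracture with a crack-dependent dissipation. arXiv:1908.01986.
\bibitem{CCS} M. Caponi, A. Carbotti and F. Sapio. The viscoelastic paradox in a nonlinear Kelvin--Voigt type model of dynamic fracture. arXiv:2310.14250.
\bibitem{CFI} S. Conti, M. Focardi and F. Iurlano. A note on the Hausdorff dimension of the singular set of solutions to elasticity type systems. \emph{Commun. Contemp. Math.}, 21, 2019.
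\bibitem{DL} G. Dal Maso and C. J. Larsen. Existence for wave equations on domains with arbitrary growing cracks. \emph{Rend. Lincei Mat. Appl.}, 22:387--408, 2011.
\bibitem{DCL} E. De Giorgi, M. Carriero and A. Leaci. Existence theorem for a minimum problem with free discontinuity set. \emph{Arch. Rational Mech. Anal.}, 108:195--218, 1989.
\bibitem{FM} G. A. Francfort and J.-J. Marigo. Revisiting brittle fracture as an energy minimization problem. \emph{J. Mech. Phys. Solids}, 46:1319--1342, 1998.
\bibitem{G} A. Giacomini. Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures. \emph{Calc. Var. Partial Differential Equations}, 22:129--172, 2005.
\bibitem{HVCD} J. Heinzmann, F. Vicentini, P. Carrara and L. De Lorenzis. On phase-field regularization in dynamic fracture with brittle and cohesive formulations. arXiv:2607.13599.
\bibitem{L} C. J. Larsen. Models for dynamic fracture based on Griffith's criterion. In \emph{IUTAM Symposium on Variational Concepts with Applications to the Mechanics of Materials}, pages 131--140. Springer, 2010.
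\bibitem{LOS} C. J. Larsen, C. Ortner and E. S\"uli. Existence of solutions to a regularized model of dynamic fracture. \emph{Math. Models Methods Appl. Sci.}, 20:1021--1048, 2010.
\bibitem{LM} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol. I}. Springer, 1972.
\bibitem{P} V. Patel. Nonlinear dynamic fracture problems with polynomial and strain-limiting constitutive relations. arXiv:2108.03896.
\bibitem{RT} R. Rossi and M. Thomas. From adhesive to brittle delamination in visco-elastodynamics. arXiv:1605.09566.
\bibitem{T} E. Tasso. Weak formulation of elastodynamics in domains with growing cracks. \emph{Ann. Mat. Pura Appl.}, 199:1571--1595, 2020.
\end{thebibliography}

\end{document}
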